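# Antiferromagnetic order in quasi one dimensional spin 1 compounds at arbitrary spin 1/2 doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study antiferromagnetic Heisenberg spin 1 chains in which spins are replaced at random by spins 1/2. Our results are proved for the microscopic Hamiltonian, at every concentration and for arbitrary antiferromagnetic intrachain exchanges. In a single chain, the averaged ground state correlations cannot decay faster than $R^{-3/2}$. The $R^{-2}$ law found by Fabrizio and Mélin in the XX limit therefore fails for isotropic exchange. We then turn to their open question of whether interchain coupling can produce a Néel phase. For an Ising interchain exchange of any strength, five chains already order at zero temperature, and two and three dimensional arrays order at finite temperature. The order of the arrays survives a small transverse interchain exchange.

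## 1 Introduction

The antiferromagnetic spin 1 chain has a gap [1,2], and simulations show that weakly coupled chains remain disordered [3]. Impurities change this picture by releasing spin 1/2 moments [4]. It was proposed that such moments can order [5], and impurity induced Néel order has been observed in PbNi$_2$V$_2$O$_8$ [6].

Fabrizio and Mélin [7] compared two kinds of doping by means of effective spin 1/2 chains, diagonalized in the XX limit. For paramagnetic doping they confirmed that the Haldane phase survives weak disorder [8]. For spin 1/2 doping they argued that it is destroyed at once, and found correlations decaying as $R^{-2}$. The effective chain then has bonds of both signs and develops large effective spins [9]. For this reason they left open whether interchain coupling gives a Néel phase.

Later work has been mostly numerical or approximate. Monte Carlo simulations find order in coupled Haldane chains with vacancies [10], and have treated spin 1/2 impurities at a concentration of 10% [11]. The ground state of the chain with random signs is still debated [12,13]. Rigorous results on Néel order with inhomogeneous couplings cover annealed dilution [14] and nearly uniform exchanges [15]. To our knowledge, no published proof shows that quenched impurities order Haldane chains.

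We prove that they do, when the interchain exchange is of Ising type. This is the part of the exchange retained by the mean field treatment of [7], and we treat it without decoupling. We use no effective spin model, and we assume neither a small concentration nor the Haldane gap.

The mechanism starts from the random sublattice imbalance emphasized in [9]. In the loop representation [16,17], this imbalance is a conserved flux of loops. A cluster of correlated spins is crossed by loops that leave its region, and absorbs them, unless the region is nearly balanced in every chain. With five or more chains, long regions of this kind are too rare to stop the growth. Loops were used to prove Néel order in the pure anisotropic spin 1/2 chain in [18]. Our final merging of large clusters follows the sprinkling method of [19,20].

Section 2 defines the model and its loop representation. Section 3 treats a single chain. Section 4 reduces coupled chains to an independent percolation problem, and Section 5 derives the antiferromagnetic order. Section 6 compares the two kinds of doping and states what remains open.

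## 2 Microscopic model for spin 1/2 doping

### 2.1 The model

A site is $i=(x,y)$, where $x$ runs along the chains and $y$ labels the chains. Independently, each site carries a spin $s_i=1/2$ with probability $\rho\in(0,1)$, and $s_i=1$ otherwise. We write $v=\rho(1-\rho)$ and denote the sublattice sign by $\epsilon_i=\pm1$. The Hamiltonian is

$$
H=\sum_{\text{chain bonds}}J_{ij}\,\mathbf S_i\cdot\mathbf S_j+\sum_{\text{rungs}}\Big[J_\perp S^z_iS^z_j+\frac K2\big(S_i^+S_j^-+S_i^-S_j^+\big)\Big]-h\mathcal N,
\qquad \mathcal N=\sum_i\epsilon_iS^z_i .
$$

The exchange $J_{ij}$ takes three arbitrary positive values, according to the number of impurities on the bond. We assume $J_\perp>0$, $0\le K\le J_\perp/2$ and $h\ge0$. A bar denotes the disorder average. Constants $c,C$ may depend on the $J_{ij}$, on $J_\perp$, on the dimension and on the integer $M$ introduced below. They never depend on $\rho$, $K$, $h$, the inverse temperature $\beta$ or the size.

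The imbalance of chain $y$ on the interval $[a,b]$ is

$$Q_y(a,b)=\sum_{x=a}^b2\,\epsilon_{(x,y)}s_{(x,y)} .$$

It is a sum of $\ell=b-a+1$ independent two valued terms of variance $v$. The usual bound on binomial probabilities gives, for every integer $j$,

$$\mathrm{Prob}\big(Q_y(a,b)=j\big)\le C(v\ell)^{-1/2}. \tag{1}$$

### 2.2 Loop representation

We write each spin as $2s_i$ spins 1/2, called *slots*, and insert in the trace the projector that symmetrizes each site. A slot $a$ of site $i$ has color $\sigma_a=2\epsilon_iS^z_a$. After rotating one sublattice by $\pi$ about the $z$ axis, slots on neighboring sites satisfy

$$-\mathbf S_a\cdot\mathbf S_b=\tfrac12\sum_{\sigma,\sigma'}|\sigma'\sigma'\rangle\langle\sigma\sigma|-\tfrac14,\qquad -S^z_aS^z_b=\tfrac12\,\mathbf 1[\sigma_a=\sigma_b]-\tfrac14 .$$

Expanding $e^{-\beta H}$ gives the standard representation [16,17]. Each slot carries a periodic time line of length $\beta$, and the slots of each site are permuted uniformly at time 0. Two kinds of events occur as independent Poisson processes.

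- A *link* cuts two lines, joins their lower ends and joins their upper ends. Its rate per pair of slots is $J_{ij}/2$ on a chain bond and $K/2$ on a rung.
- A *tie* connects two lines without cutting them. Its rate per pair of slots on a rung is $(J_\perp-K)/2\ge J_\perp/4$.

Links assemble the lines into loops, and ties assemble the loops into *clusters*. This a priori law is reweighted by

$$\mathcal W=\prod_{\mathcal C}2\cosh(h|\mathcal C|/2),$$

where $|\mathcal C|$ is the total length of line in the cluster $\mathcal C$. Given the configuration, the clusters receive independent colors with mean $\tanh(h|\mathcal C|/2)$. The colors at any one time have the Gibbs law of the $S^z_i$.

We shall use two elementary facts.

1. Merging two clusters multiplies $\mathcal W$ by a factor in $[1/2,1]$. Hence inserting a tie multiplies it by a factor in $[1/2,1]$, and inserting a link by a factor in $[1/2,2]$.
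2. Orient the lines upward where $\epsilon_i=1$ and downward where $\epsilon_i=-1$. This orients the loops consistently, and each link is traversed once in each direction. At every time, the net upward flux through the sites $a,\dots,b$ of chain $y$ is $Q_y(a,b)$.

## 3 Correlations of a single doped chain

Consider one ring with an even number $N$ of sites, at $h=0$ and in the limit $\beta\to\infty$. Put $G_N(R)=(-1)^R\,\overline{\langle S^z_0S^z_R\rangle}$. The clusters are now single loops, and $(-1)^R\langle S^z_0S^z_R\rangle$ is one quarter of the mean number of pairs of slots at $0$ and $R$ lying on a common loop. In particular $G_N\ge0$.

**Theorem 1.** *There is a universal $c>0$ such that, for every even $\ell\le N/2$ with $v\ell\ge1/c$,*

$$\sum_{R=1}^{N/2}\min(R,\ell)\,G_N(R)\ge c\sqrt{v\ell}.$$

A bound $G_N(R)\le AR^{-a}$, uniform in $N$, is thus impossible for $a>3/2$. An $R^{-2}$ law would make the left side grow only as $\ln\ell$.

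*Proof.* Let $I$ be an interval of $\ell$ sites. Denote the imbalances of $I$, of its complement and of the ring by $Q_I$, $Q_{I^c}$ and $Q$. At a fixed time, let $q_\gamma$ and $w_\gamma$ be the net upward fluxes of the loop $\gamma$ through $I$ and through the ring. Then $\sum q_\gamma=Q_I$, $\sum w_\gamma=Q$ and $2S^z_{\rm tot}=\sum\sigma_\gamma w_\gamma$.

If the $w_\gamma$ take both signs, then $2S^z_{\rm tot}=\sum|w_\gamma|>|Q|$ with conditional probability at least $2^{-2N}$. By the Lieb–Mattis theorem [21], the ground states have total spin $|Q|/2$. So, with probability tending to one as $\beta\to\infty$, the $w_\gamma$ do not take both signs.

Suppose that $Q_I>0\ge Q$, so that all $w_\gamma\le0$. A loop with $q_\gamma>0$ then passes at least $q_\gamma$ times through $I$ and at least once through $I^c$. Therefore

$$\sum_{x\in I,\;x'\notin I}(-1)^{x-x'}\langle S^z_xS^z_{x'}\rangle\ge\tfrac14\,Q_I\,\mathbf 1[Q_I>0\ge Q].$$

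The average of the left side is at most $2\sum_{R\le N/2}\min(R,\ell)G_N(R)$. The variables $Q_I$ and $Q_{I^c}$ are independent and centered, with variances $v\ell$ and $v(N-\ell)\ge v\ell$. By the Berry–Esseen theorem, the event

$$\tfrac12\sqrt{v\ell}\le Q_I\le\sqrt{v\ell},\qquad Q_{I^c}\le-\sqrt{v\ell}$$

has probability bounded below once $v\ell$ is large. This gives the result. ∎

## 4 Effective percolation model for coupled chains

We would like to freeze the loops and regard the ties as independent bonds. This fails where the links are crowded in time, because little room is then left for a tie. We avoid the difficulty by disguising some well tied places as crowded ones. A place that looks crowded is then likely to be well tied.

### 4.1 The model

We now take open chains and group them into disjoint *bundles* of $M\ge5$ consecutive chains. *Column* $x$ of a bundle consists of its slots at abscissa $x$, of which there are at most $2M$. We use the time slabs $[t,t+1]\subset(0,\beta)$ with $t$ an integer.

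The *face* $(x,t)$ consists of the lines of column $x$ during slab $t$. A *cell* $e$ is a pair of faces $(x,t)$, $(x+1,t)$. Its *content* $X_e$ is the set of chain links between these faces, and has an a priori Poisson law $\pi_e$. Only finitely many such laws occur. We put $n(X)=1+|X|$.

Fix an integer $n_0\ge3$. A content is *tame* if its link times and the two ends of the slab are at mutual distances at least $1/n_0$. Otherwise it is *wild*.

The links touching a face divide its slab into intervals. The face is *tied* if, in each interval, the ties internal to the bundle connect all its slots. A cell is *sealed* if both its faces are tied and its content is a single link in the middle third of the slab. Each link leaves some slots uncut, so both faces of a sealed cell lie entirely in one cluster.

Let $A$ be a constant, fixed in the proof of Lemma 1. By dominated convergence we can choose $n_0$ so that $\int_{\rm wild}A^{n(X)}\pi_e(dX)\le1/2$ for every cell. There is then a probability law $\nu_e=f\pi_e$ with $f=A^{n(X)}$ on wild contents and $f\ge1/2$ on tame ones.

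We decorate the configuration as follows.

- Each sealed cell independently becomes a *decoy* with probability $1/2$. A decoy receives an *apparent content* $\tilde X_e$ drawn from $\nu_e$. It is declared *open* with probability $1-2^{-n(\tilde X_e)}$, and closed otherwise.
- Every other cell is *genuine*. It is closed, and $\tilde X_e=X_e$.

We write $n_e=n(\tilde X_e)$. The apparent contents and the rung links define *apparent loops*, which are oriented as in Section 2.2. They differ from the true loops only inside sealed cells. Hence **each apparent loop lies in one true cluster, and apparent loops visiting the faces of an open cell lie in the same true cluster.**

Two faces with the same $(x,t)$ in adjacent bundles are joined by a *bridge* if there is a tie between them. Finally, let $I^*(e)$ be the longest row of consecutive cells through $e$ whose other members all have wild apparent content. We call $e$ *shielded* if no rung link touches a face of $I^*(e)$. For $K=0$ every cell is shielded.

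### 4.2 Comparison with independent percolation

**Lemma 1.** *There is $p\in(0,1/2]$, depending only on $M$, the $J_{ij}$ and $J_\perp$, with the following property. Condition on the disorder, the apparent contents and the rung links. Then the open cells and the bridges stochastically dominate the union of three independent rounds of percolation. In each round, independently, a shielded cell $e$ is closed with probability $(1-p)^{n_e}$ and each bridge is present with probability $p$.*

*Proof.* It suffices to obtain such bounds, with some $p'>0$, for one variable conditionally on all the others. Successive sampling then gives domination of a product measure, which we split into three rounds.

A tie between two bundles affects no decoration and reduces $\mathcal W$ by a factor of at most 2. The conditional odds of a bridge are therefore at least $J_\perp/8$.

Now let $e$ be shielded. For a row $I$ with $e\in I\subset I^*(e)$, define two events.

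- $E_I$: all cells of $I$ are genuine, and neither cell adjacent to $I$ is both genuine and wild.
- $F_I$: all cells of $I$ are decoys, $e$ is open, and the other cells of $I$ are closed.

If $e$ is genuine, some $E_I$ occurs. The cells of $I\setminus\{e\}$ are closed in both events, so we may compare them under our conditioning.

Freeze everything except the true contents and decorations of the cells of $I$, and the internal ties on its $|I|+1$ faces. The apparent contents stay frozen. We only need frozen data compatible with $E_I$. The cells adjacent to $I$ then have tame true content, since the single link of a decoy is tame.

Let $\mathcal W_0$ be the weight obtained by erasing the unfrozen links and ties. We compare densities with respect to $\prod_{e'\in I}\pi_{e'}(d\tilde X_{e'})$. Four factors enter.

*The cluster weight.* On $E_I$ we have $\mathcal W\le\mathcal W_0\prod_{e'\in I}2^{n_{e'}}$. A face touched by $k$ links has at most $2M+k$ pieces of line, so its ties cause at most that many mergers. Hence on $F_I$

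$$\mathcal W\ge\mathcal W_0\,2^{-|I|-(2M+2)(|I|+1)-2n_0}.$$

*The sealing of $I$.* Place the single links of successive cells alternately in $t+[1/3,2/5]$ and in $t+[3/5,2/3]$. In the end cells, keep them at distance at least $1/(100n_0)$ from the links of the adjacent cells. This excludes a set of length less than $0.04$ from windows of length $1/15$.

The interior faces are then divided into three intervals of length at least $1/5$. Each end face is divided into at most $n_0+1$ intervals of length at least $1/(100n_0)$. In an interval of length $s$, the ties connect all slots with probability at least $(1-e^{-sJ_\perp/4})^{4M}$. The a priori probability that all cells of $I$ are sealed is thus at least $c(n_0)c_1^{|I|}$, where $c_1\in(0,1)$ does not depend on $n_0$ or $A$.

*The decoration of $I$.* On $F_I$ each cell contributes at least $\frac12f(\tilde X_{e'})2^{-n_{e'}}$. On $E_I$ it contributes at most 1.

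*The decoration of the adjacent cells.* A genuine neighbor contributes 1 or $1/2$. A decoy neighbor contributes a fixed factor if the shared face is tied, and zero otherwise. That face is tied on $F_I$, so the two neighbors cost at most a factor 4.

Collecting the four factors and putting $A_0=2^{2M+6}/c_1$, we obtain

$$\mathbb P(E_I)\le C(n_0)\prod_{e'\in I}\frac{A_0^{\,n_{e'}}}{f(\tilde X_{e'})}\;\mathbb P(e\text{ open}).$$

We choose $A=4A_0$, which also fixes $n_0$. A wild cell then contributes $4^{-n_{e'}}\le1/4$ to the product. The cell $e$ contributes at most $C4^{-n_e}$, whether it is wild or tame. Summing over $I$ gives

$$\mathbb P(e\text{ genuine})\le C4^{-n_e}\,\mathbb P(e\text{ open}).$$

By construction, $\mathbb P(e\text{ is a closed decoy})\le2^{1-n_e}\,\mathbb P(e\text{ open})$. Therefore

$$\mathbb P(e\text{ closed})\le(1+2^{n_e}/C)^{-1}\le(1-p')^{n_e}$$

for some $p'>0$ and all $n_e\ge1$. ∎

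From now on, cells are opened by the independent rounds. Every connection found in this way is a true connection.

### 4.3 Growth of the connected components

Let $B$ be a rectangle of faces in one bundle, with at least two columns and with $\tau$ slabs. Assume that it is *clean*: no rung link touches it, and all its cells are shielded.

We cut the apparent loops at the boundary of $B$ and call the pieces, closed or not, *arcs*. Each arc belongs to one chain. Arcs visiting the faces of an open cell of $B$ are connected, and the resulting classes are called *components*.

We draw the face $(x,t)$ as the square $[x-1,x]\times[t,t+1]$, so that cells correspond to interior vertical edges. Define $W(x)\in\mathbb Z^M$, up to a constant, by

$$W(b)-W(a-1)=\big(Q_y(a,b)\big)_y ,$$

and let $|\cdot|$ be the maximum norm. A *seed* is a fixed set of arcs whose visited faces form a connected set. We denote by $U$ the union of the first round components containing the arcs of the seed.

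**Lemma 2.** *Let $\Sigma$ be a connected set of edges of $B$, boundary edges included, and let $q>0$. Consider the event that*

- *no arc of $U$ crosses $\Sigma$ or ends on it, and*
- *$U$ visits faces having corners $(x_1,t_1)$, $(x_2,t_2)$ on $\Sigma$ with $|W(x_2)-W(x_1)|\ge q$.*

*This event has probability at most $(1-p)^{q/8}$.*

*Proof.* Call an arc *outer* if it crosses $\Sigma$ or ends on it. Let $E$ be the set of cells of $B$ having a face visited by an outer arc. Construct $U^\circ$ in the same way as $U$, but with the cells of $E$ regarded as closed. It is independent of the states of those cells.

On our event $U=U^\circ$, and every cell of $E$ with a face visited by $U^\circ$ is closed. Call these cells *shared*. It suffices to show that the second condition, applied to $U^\circ$, forces $\sum_{\rm shared}n_e\ge q/8$.

The flux of any family of arcs is conserved in each face. It therefore defines a height function on the corners, whose increment along an edge is the net flux across that edge. For the family of all arcs of chain $y$, this function is $W_y(x)$, because each link is traversed once in each direction. For the arcs of that chain that are not outer, it is constant on $\Sigma$. Hence, for a suitable $y$, the height function $w$ of the outer arcs satisfies

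$$|w(x_2,t_2)-w(x_1,t_1)|\ge q .$$

The function $w$ changes by at most 2 along a horizontal edge, and by at most $|\tilde X_e|$ along the edge of a cell $e$. Its oscillation on the corners of a face is thus at most $|\tilde X_e|+4\le4n_e$, where $e$ is any cell containing the face. The oscillation is zero if no outer arc visits the face.

The faces visited by $U^\circ$ form a connected set. Join the two corners by a chain of distinct such faces, and add up the oscillations. Each cell contains two faces, so $q\le8\sum_{\rm shared}n_e$. ∎

We use two consequences.

**(A)** Let $D$ be a segment of consecutive columns. Take as seed all arcs crossing $D$ at a given integer time. The probability that $U$ reaches neither the top, nor the bottom, nor the first or last column of $B$ is at most

$$\Theta(D)=\sum_{[a,b]\supset D}(1-p)^{|W(b)-W(a-1)|/8},$$

where the sum is over intervals of columns of $B$. To see this, sum over the extreme columns $a,b$ visited by $U$, and take for $\Sigma$ the boundary of the strip formed by the columns $a,\dots,b$.

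**(B)** For any seed and any columns $a<b$, the probability that $U$ visits both columns without reaching the top of $B$ is at most

$$\tau^2(1-p)^{|W(b)-W(a)|/8}.$$

Here we sum over the highest faces visited by $U$ in these two columns. The set $\Sigma$ consists of the vertical segments above their upper right corners, together with the part of the top side between the segments.

There are at most $\ell$ intervals of length $\ell$ containing $D$, and the $M$ chains have independent disorder. If $D$ has $r$ columns, (1) therefore gives

$$\overline{\Theta(D)}\le C\sum_{\ell\ge r}\ell\,(v\ell)^{-M/2}\le C\,v^{-M/2}\,r^{2-M/2}. \tag{2}$$

The convergence of this sum is the reason for requiring $M\ge5$.

## 5 Antiferromagnetic order in coupled chains

### 5.1 Ladders at zero temperature

**Theorem 2.** *Consider $M\ge5$ chains of length $N$ placed side by side, with $K=0$ and any $J_\perp>0$. For every $\rho\in(0,1)$ and every $h>0$,*

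$$\liminf_{N\to\infty}\ \lim_{\beta\to\infty}\ \frac{\overline{\langle\mathcal N\rangle}}{MN}\ \ge\ c\,v^{M/(M-4)} .$$

The bound does not depend on $h$, so the ground state has a spontaneous staggered magnetization. For wide ladders it is almost linear in the doping.

*Proof.* The ladder is a single bundle, and every rectangle is clean. Choose $r=\lceil C'v^{-M/(M-4)}\rceil$, with $C'$ so large that (2) is at most $1/2$. Let $D$ be a segment of $r$ columns, and let $B$ extend by $k$ faces in each direction from $D$ at a time $t$.

By (A), with disorder averaged probability at least $1/2$, some first round component crosses $D$ at time $t$ and visits at least $k$ faces. These faces belong to at least $k/2$ cells. With probability tending to one as $k\to\infty$, the second round opens at least $pk/4$ of them. The true cluster of this component then has length at least $pk/4$.

All clusters have nonnegative mean color. The averaged staggered magnetization of $D$ is therefore at least

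$$\big(\tfrac14-o(1)\big)\tanh(hpk/8).$$

We sum over disjoint segments lying at distance more than $k$ from the ends. Letting $\beta$, then $N$, then $k$ tend to infinity gives the bound $1/(4Mr)$ per site. ∎

### 5.2 Arrays at finite temperature

**Theorem 3.** *Consider a cube of side $N$ in dimension $d=2$ or $3$, with free boundaries, $h=0$ and any $J_\perp>0$. For every $\delta>0$ there is $C_\delta$, independent of $\rho$, with the following property. For every $\rho\in(0,1)$ there are $K_0>0$ and $m>0$ such that*

$$\liminf_{N\to\infty}\frac{\overline{\langle\mathcal N^2\rangle}}{N^{2d}}\ge m^2\qquad\text{whenever}\quad 0\le K\le K_0,\quad \beta\ge\exp\big(C_\delta\,v^{-1-\delta}\big).$$

Choose $M\ge11$ with $M/(M-10)\le1+\delta$. For a large constant $C_0$, put

$$r=\big\lceil C_0\,v^{-M/(M-10)}\big\rceil,\qquad L=r^4,\qquad \tau=\lceil p^{-3r}\rceil .$$

The hypothesis on $\beta$ ensures $\beta>\tau+2$ for a suitable $C_\delta$. Below, $o(1)$ denotes a quantity that tends to zero as $C_0\to\infty$, uniformly in $\rho$.

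A *block* consists of $3L$ columns of a bundle during the slabs $1,\dots,\tau$. Its middle third, the *core*, is divided into $r^3$ segments of $r$ columns. We let the cores tile the sample, apart from a boundary layer of bounded width which includes $2L$ columns at each end of the chains. The blocks are then indexed by a box in $\mathbb Z^d$.

A block is *regular* if its disorder satisfies two conditions.

1. The sum of $\Theta(D)$ over the segments of the core is at most $C_0^{-1/4}$.
2. We have $|W(b)-W(a)|\ge r^{5/4}$ whenever $a,b$ are the first and last columns of one of its thirds.

By (2), the sum in the first condition has mean at most $Cv^{-M/2}r^{5-M/2}\le CC_0^{-1/2}$. By (1) and $vr\ge1$, the second condition fails with probability at most $Cr^{-1/4}$. A block is thus regular with probability $1-o(1)$.

**Lemma 3.** *In a clean regular block, with probability $1-o(1)$, two rounds produce a component that crosses all segments of the core at $4\tau/5$ or more of the times $1,\dots,\tau$.*

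We call such a component a *backbone*.

*Proof.* Call a first round component *long* if it reaches the top or the bottom of the block. There are at most $12ML$ long components. Call a time *good* if every segment of the core is then crossed by a long component.

Suppose that no long component crosses $D$ at time $t$. One possibility is the event in (A). Otherwise, one of the at most $2Mr$ arcs crossing $D$ has a component that traverses an outer third of the block without reaching the top. By (B), a given time therefore fails to be good with probability at most

$$C_0^{-1/4}+4Mr^4\tau^2(1-p)^{r^{5/4}/8}=o(1),$$

where we used $\ln\tau\le Cr$. With probability $1-o(1)$, at least $9\tau/10$ times are good.

Next apply (B) to the core itself, taking as seed all arcs that end on its bottom side. With probability $1-o(1)$, a component of the core joins its bottom to its top. It is contained in a long component $\Gamma_0$ of the block, which crosses the core at every time.

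At each good time, choose one long component crossing each segment, and choose $\Gamma_0$ for at least one segment. Let $\mathcal A$ be a family of long components containing $\Gamma_0$. We say that a good time *splits* $\mathcal A$ if some chosen component lies outside $\mathcal A$.

At such a time there are two adjacent segments, one with its chosen component in $\mathcal A$ and one with it outside. The second round connects these components with probability at least $p^{2r}$, by opening the whole row of cells through both segments. These trials are independent for different times. Hence the probability that some family is split by $\tau/10$ or more times, and yet is not connected to any other long component, is at most

$$2^{12ML}(1-p^{2r})^{\tau/10}=o(1).$$

Outside this event, consider the family of long components connected to $\Gamma_0$ after two rounds. It is split by fewer than $\tau/10$ times, so the component containing it is a backbone. ∎

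*Proof of Theorem 3.* Select a backbone by a fixed rule in each clean regular block that has one.

The backbones of two neighboring blocks both cross all their segments at $3\tau/5$ or more common times. At each such time, the third round can join them by opening a segment in each core, together with the connecting cell or bridge. This has probability at least $p^{2r+1}$. They are therefore joined in this way with probability $1-o(1)$.

Call a block *bad* if it is irregular, or not clean, or has no backbone, or has a backbone that is not joined in this way to that of some neighbor possessing one. Irregularity depends on the disorder within a bounded range. Given the apparent configuration, the last two failures depend on the independent rounds within a bounded range.

It remains to control cleanliness. Add a margin of $L$ columns on each side of the block. The block is clean provided that no rung link touches the enlarged block, and that in every slab each margin contains a cell with no true link. Indeed, such a cell is genuine and tame, so it ends every wild row.

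The failure of this condition is an increasing event in the true links. Inserting a link multiplies $\mathcal W$ by at most 2. A point process whose conditional intensity is bounded by that of a Poisson process is stochastically dominated by it [22]. We may thus replace the links by Poisson links of doubled rates. The failures are then independent for distant blocks, and each has probability at most

$$CKL\tau+2\tau e^{-cL}.$$

This is $o(1)$ for $K\le K_0=\min\{J_\perp/2,\ 1/(C_0L\tau)\}$.

Any set $Z$ of bad blocks contains $c|Z|$ mutually distant blocks that are bad for the same reason. Consequently

$$\mathbb P(\text{all blocks of }Z\text{ are bad})\le\eta^{|Z|},\qquad\eta=o(1),$$

where the probability includes the disorder. We fix $C_0$ so that $\eta$ is small. Since $d\ge2$, the usual Peierls count of separating sets applies. For large $N$, any two blocks are joined by a path of blocks that are not bad with probability at least $1/2$.

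In that case the two backbones lie in one true cluster. This cluster contains an open cell, and hence at least a unit length of line, in each of the two cores.

Let $\mathcal N(t)$ be one half of the sum of the colors at time $t$, and let $|\mathcal C|_\tau$ be the length of $\mathcal C$ during $[1,\tau+1]$. The number of blocks is $n\sim N^d/(LM)$. Jensen's inequality and the independence of the cluster colors give

$$\overline{\langle\mathcal N^2\rangle}\ \ge\ \mathbb E\Big(\frac1\tau\int_1^{\tau+1}\mathcal N(t)\,dt\Big)^2=\frac1{4\tau^2}\,\mathbb E\sum_{\mathcal C}|\mathcal C|_\tau^2\ \ge\ \frac{n(n-1)}{8\tau^2}.$$

This proves the theorem with $m^2=1/(8L^2M^2\tau^2)$. ∎

## 6 Conclusions

Spin 1/2 doping destroys the exponential decay of correlations in the Heisenberg spin 1 chain at every concentration, as argued in [7]. The resulting correlations are stronger than those found in the XX limit. An arbitrarily weak Ising interchain exchange turns them into Néel order, with a Néel temperature of at least $\exp(-C_\delta\,\rho^{-1-\delta})$ at small doping. The large effective spins were the source of doubt in [7], but the imbalance that creates them is precisely what forces the order.

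The argument also shows how the two kinds of doping differ. With paramagnetic impurities and an exchange across them, the magnetic sites form a chain of spins 1 only. Its imbalance is bounded, so our mechanism is absent. This is consistent with the stability of the Haldane phase found in [7,8].

Theorems 2 and 3 remain true if unfrustrated easy axis terms are added, in the form of intrachain exchange anisotropy or single ion anisotropy. Such terms only add ties, which stay frozen in the proof of Lemma 1.

Several questions remain open. Our threshold $K_0$ is very small and depends on the doping, so a fully isotropic interchain exchange is not covered. We have not treated ferromagnetic impurity bonds, nor decided whether fewer than five chains order. Finally, we do not expect the exponent $3/2$ or the bound on the Néel temperature to be optimal.
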